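\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\actson}{\curvearrowright}
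\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dfn}[1]{\textbf{#1}}

\title[Ergodic theorems along trees beyond free groups]{Ergodic theorems along trees for hyperbolic groups\\ and groups with a contracting element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tserunyan and Zomback proved that in a probability-measure-preserving (pmp) action of a free group, the weighted averages of an $L^1$ function over arbitrary rooted subtrees of the Cayley graph converge almost everywhere. We extend their theorem to all non-elementary hyperbolic groups, and further to proper divergent actions with a contracting element. When the weights come from a Green function or a CAT(0) metric, the limit is the conditional expectation in every pmp action. For word metrics this is false in general, and we show that the only obstruction is one fixed finite quotient of the group. As a consequence, we identify the limit of the Ces\`aro means of spherical averages for hyperbolic groups. These results arise from a backward ergodic theorem for conformal measures on extensions of the horofunction compactification.
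\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Birkhoff's theorem recovers $\overline f$, the conditional expectation of an integrable function $f$ on the invariant sets, by averaging $f$ over long pieces of a typical orbit. For probability-measure-preserving (pmp) actions of the free group $\F_r$, Grigorchuk \cite{Gri} and Nevo and Stein \cite{NS} showed that balls can serve as these pieces, if each element $g$ gets the weight $\m_u(g):=1/|S_{|g|}|$, where $S_n$ is the sphere of radius $n$. Tserunyan and Zomback found that the shape of a ball is irrelevant.

\begin{theorem}[Tserunyan--Zomback {\cite[Theorem 1.1]{TZ}}]\label{thm:TZ}
Let $\F_r\actson(X,\mu)$ be pmp, $2\le r<\infty$, and let $f\in L^1(X,\mu)$. For a.e.\ $x$, and for every sequence $(\tau_n)$ of finite subtrees of the standard Cayley graph with $e\in\tau_n$ and $\m_u(\tau_n)\to\infty$,
\[
\frac1{\m_u(\tau_n)}\sum_{g\in\tau_n}f(g^{-1}x)\,\m_u(g)\to\overline f(x).
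\]
\end{theorem}

Our Cayley graphs have edges $\{g,gs\}$, and inversion translates to the convention of \cite{TZ}. Note that the trees may depend on $x$. The proof in \cite{TZ} relies on the Cayley graph being a tree in which the weight of a vertex is the sum of the weights of its children. In this paper we do without both properties.

\subsection{Results}

A \dfn{geodesic tree} in a Cayley graph is a finite subtree containing $e$ whose branches from $e$ are geodesics. The \dfn{Green function} of a probability measure $\zeta$ on a group is $\cG(g):=\sum_{n\ge0}\zeta^{*n}(g)$.

\begin{theorem}[Pointwise ergodic along trees for hyperbolic groups]\label{thm:green}
Let $G$ be a non-elementary hyperbolic group with a finite symmetric generating set $S$, and let $\cG$ be the Green function of a symmetric probability measure with support $S$. There is $\Delta_0$ such that the following holds for every pmp action $G\actson(X,\mu)$, every $f\in L^1(X,\mu)$, and a.e.\ $x$. If $\Delta\ge\Delta_0$, each $\tau_n$ is the $\Delta$-neighborhood of a geodesic tree, and $\cG(\tau_n)\to\infty$, then
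\[
\frac1{\cG(\tau_n)}\sum_{g\in\tau_n}f(g^{-1}x)\,\cG(g)\to\overline f(x).
\]
\end{theorem}

For the simple random walk on $\F_r$, the function $\cG$ is proportional to $\m_u$ away from $e$, and $\Delta_0=0$ works (Remark~\ref{rem:free}). This case is Theorem~\ref{thm:TZ}. In general, the thickening is necessary (Example~\ref{ex:product}).

The other natural extension of $\m_u$ is $\m(g):=e^{-h|g|}$, where $|g|$ is the word length and $h$ is the exponential growth rate. One would like Theorem~\ref{thm:green} to hold for $\m$ as well. It does not: even for an action on two points, the limit can be wrong or fail to exist (Examples~\ref{ex:product} and~\ref{ex:nolimit}). However, a single finite quotient accounts for every failure. Write $\cI_N$ for the $\sigma$-algebra of $N$-invariant sets.

\begin{theorem}[Pointwise ergodic along trees for word metrics]\label{thm:word}
Let $G$ and $S$ be as above. There are $\Delta_0$ and a finite-index normal subgroup $N$, depending only on $(G,S)$, such that the conclusion of Theorem~\ref{thm:green} holds with $\m$ in place of $\cG$ whenever $N$ acts ergodically. In an arbitrary pmp action, for a.e.\ $x$ and all such $(\tau_n)$, the difference between the $\m$-averages of $f$ and of $\E[f|\cI_N]$ tends to $0$.
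\end{theorem}

Bufetov, Khristoforov and Klimenko \cite{BKK} asked when the Ces\`aro limit of spherical averages is invariant, and conjectured that it always is for hyperbolic groups. Example~\ref{ex:product} shows that this fails as stated. We prove that it holds up to finite index.

\begin{cor}[Ces\`aro means of spherical averages]\label{cor:cesaro}
Let $G$ and $S$ be as above. There are a finite-index normal subgroup $N'$ and a probability vector $\kappa$ on $G/N'$ such that for every pmp action, every $f\in L^1(X,\mu)$, and a.e.\ $x$,
\[
\frac1{n+1}\sum_{j=0}^n\frac1{|S_j|}\sum_{g\in S_j}f(g^{-1}x)\to\sum_{gN'\in G/N'}\kappa(gN')\,\E[f|\cI_{N'}](g^{-1}x).
\]
\end{cor}

Behind these statements is a theorem that needs neither hyperbolicity nor cocompactness. Let a countable group $G$ act by isometries on a geodesic metric space $Z$ with base point $o$, and put
\begin{gather*}
d(g,k):=d_Z(go,ko),\qquad |g|:=d(e,g),\qquad B_n:=\{g:|g|\le n\},\\
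h:=\limsup_n\tfrac1n\log|B_n|,\qquad \m(g):=e^{-h|g|}.
\end{gather*}
An element $a$ is \dfn{contracting} if $n\mapsto a^no$ is a quasi-isometric embedding of $\Z$, and for some $\alpha>0$, every geodesic that stays at distance at least $\alpha$ from $\langle a\rangle o$ has nearest-point projection to $\langle a\rangle o$ of diameter at most $\alpha$.

\begin{assumption}\label{ass}
The balls $B_n$ are finite and $h<\infty$. The group $G$ is not virtually cyclic and has a contracting element. The action is \dfn{divergent}, that is, $\m(G)=\infty$.
\end{assumption}

For Cayley graphs, divergence is automatic, since submultiplicativity gives $|S_n|\ge e^{hn}$. Examples satisfying Assumption~\ref{ass} include the following (see \cite{Yan19} and the references there): non-elementary relatively hyperbolic groups with any finite generating set; non-elementary discrete groups of divergence type acting on proper CAT($-1$) spaces; non-elementary groups acting geometrically on CAT(0) spaces with a rank one element; and mapping class groups acting on Teichm\"uller space.

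In this generality, trees are replaced by sets that nearly contain the geodesics from $e$ to their points.

\begin{defn}
For $R\ge0$, the \dfn{$R$-hull} of $\tau\subseteq G$ is
\[
\tau^R:=\{k\in G:\ |k|+d(k,g)\le|g|+R\text{ for some }g\in\tau\}.
\]
A sequence $(\tau_n)$ of nonempty finite sets is \dfn{tree-like} if $\m(\tau_n^R)/\m(\tau_n)\to1$ for every $R$.
\end{defn}

The balls $B_n$ are always tree-like. If $Z$ is hyperbolic, so are thickened trees of arbitrary shape whose weights tend to infinity (Proposition~\ref{prop:treelike}). Put
\[
A_\tau f(x):=\frac1{\m(\tau)}\sum_{g\in\tau}f(g^{-1}x)\,\m(g).
\]
Following \cite{NiS}, call $d$ \dfn{strongly hyperbolic} if for some $\epsilon>0$ and all $g_1,g_2,g_3,g_4\in G$,
\begin{equation}\label{eq:strong}
e^{\epsilon(d(g_1,g_2)+d(g_3,g_4))}\le e^{\epsilon(d(g_1,g_3)+d(g_2,g_4))}+e^{\epsilon(d(g_1,g_4)+d(g_2,g_3))}.
\end{equation}
The \dfn{Kronecker} $\sigma$-algebra of a pmp action is the one whose $L^2$ space consists of the functions with precompact $G$-orbit. It is trivial exactly when the action is weakly mixing.

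\begin{theorem}[Pointwise ergodic along tree-like sets]\label{thm:main}
Suppose that Assumption~\ref{ass} holds, let $G\actson(X,\mu)$ be pmp, and suppose that one of the following holds.
\begin{enumerate}[(a)]
\item $Z$ is CAT(0) or $d$ is strongly hyperbolic, and $\cA=\cI_G$.
\item $Z$ is a locally finite Cayley graph of $G$ with $o=e$, and $\cA=\cI_N$, where $N$ is a certain finite-index normal subgroup depending only on $Z$.
\item $Z$ is proper, and $\cA$ is the Kronecker $\sigma$-algebra.
\end{enumerate}
Then for every $f\in L^1(X,\mu)$, for a.e.\ $x$, and for all tree-like sequences $(\tau_n)$,
\[
A_{\tau_n}f(x)-A_{\tau_n}\E[f|\cA](x)\to0.
\]
In particular, $A_{\tau_n}f(x)\to\overline f(x)$ always in case (a), when $N$ acts ergodically in case (b), and when the action is weakly mixing in case (c).
\end{theorem}

We also prove a weak type $(1,1)$ maximal inequality over all finite subsets of $G$ at once (Corollary~\ref{cor:max}). Section~\ref{sec:examples} shows that the contracting element cannot be dispensed with, that $\cA$ cannot be replaced by $\cI_G$ in (b), and that it cannot be replaced by any $\cI_N$ of finite index in (c). We do not treat the non-uniform Markov weights of \cite[Theorem 6.2]{TZ}, or averages over single spheres.

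\subsection{Context and history}

\subsubsection{Averages along trees}
Theorem~\ref{thm:TZ} was deduced in \cite{TZ} from a backward ergodic theorem for a countable-to-one pmp transformation. Wang \cite{Wan} extended that theorem to arbitrary pmp transformations. Tserunyan and Zomback \cite{TZ26} determined, under a mild symmetry assumption, the Markov measures on $\F_r$ to which their theorem applies. We know of no earlier version of Theorem~\ref{thm:TZ} for general hyperbolic groups.

\subsubsection{Radial averages}
For hyperbolic groups, Fujiwara and Nevo \cite{FN} identified the Ces\`aro limit of spherical averages in exponentially mixing actions. For arbitrary actions, a.e.\ convergence was proved for bounded functions in \cite{BKK} (see also \cite{PS}), and for $L\log L$ by Bowen and Nevo \cite[Theorem 1.2]{BN}, without identification of the limit. Bowen \cite{Bow} treated actions on finite sets, where a finite-index subgroup already appears. When the Gromov and horofunction boundaries coincide, Bowen and Nevo \cite{BN} constructed measures on spherical shells that are pointwise ergodic in $L\log L$. For lattices in rank one Lie groups, more is known in $L^p$, $p>1$, through representation theory; see the discussion in \cite{BN}. To our knowledge, Theorem~\ref{thm:main} is new in its generality even for $\tau_n=B_n$.

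\subsubsection{Conformal measures}
Patterson--Sullivan theory for groups with a contracting element is due to Coulon \cite{Cou} and Yang \cite{Yan22}. The geometric lemmas of Section~\ref{sec:gates} are variants of known facts from this theory and from \cite{Yan19}. We prove them in the form that we need.

\subsection{A word on the proof}

As in \cite{TZ} and \cite{BN}, we work on the product of $X$ with a boundary, where the weights become Radon--Nikodym derivatives. The contracting element provides a \emph{gate}: a cone $C\subseteq G$ and a set $U$ of horofunctions such that all geodesics from $C$ to $U$ pass near $o$. When two translated subsets of the cone meet, the gate forces the root of one into the hull of the other. This is enough for a greedy selection modeled on the tiling lemma of \cite{TZ}. We obtain a maximal inequality and a backward ergodic theorem for every conformal measure.

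Two difficulties remain. The weight $\m$ corresponds to a single atypical horofunction, and conformal measures need not be unique. We argue by contradiction. Bad trees produce a conformal measure on the product, not necessarily a product measure, against which $f$ has the wrong integral. But averages over $C$ depend on a horofunction only through its behavior near the gate. In the spirit of Hopf's argument, this lets us compute them using a product measure, and the three cases of Theorem~\ref{thm:main} correspond to three forms of this dependence.

\subsubsection*{Organization}
Section~\ref{sec:prelim} sets up conformal measures and Section~\ref{sec:gates} constructs the gate. Section~\ref{sec:backward} contains the maximal inequalities and the backward ergodic theorem. We prove Theorem~\ref{thm:main} in Section~\ref{sec:pmp}, apply it to hyperbolic groups in Section~\ref{sec:hyp}, and give counterexamples in Section~\ref{sec:examples}.

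\section{Preliminaries}\label{sec:prelim}

Assumption~\ref{ass} is in force through Section~\ref{sec:pmp}. Probability spaces are standard and functions are real. We write $(kf)(x):=f(k^{-1}x)$, and use $d$ also for the metric of $Z$.

\subsection{Hulls}
The triangle inequality gives
\begin{equation}\label{eq:hull}
\tau\subseteq\tau^R,\quad \tau s\subseteq\tau^{2|s|},\quad (\tau^r)^R\subseteq\tau^{r+R},\quad q(\tau^R)\subseteq(q\tau)^{R+2|q|},\quad B_n^R\subseteq B_{n+R}.
\end{equation}
Translating a set by $s$, on either side, changes its weight by a factor of at most $e^{h|s|}$. For an integer $j\ge1$, call a nonempty finite set $\tau$ \dfn{$j$-stable} if $\m(\tau^j)\le(1+1/j)\,\m(\tau)$. A tree-like sequence is eventually $j$-stable for each $j$.

\subsection{Horofunctions and conformal measures}
For $z\in G$, put $b_z(g):=d(z,g)-d(z,e)$. Let $\Omega$ be the closure of $\{b_z:z\in G\}$ in $\R^G$. It is compact and metrizable, and $G$ acts on it continuously by $(g^{-1}b)(s):=b(gs)-b(g)$, with $kb_z=b_{kz}$. Each $b\in\Omega$ is $1$-Lipschitz and vanishes at $e$, so
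\begin{equation}\label{eq:lower}
\rho_b(g):=e^{-hb(g)}\ge\m(g).
\end{equation}

An \dfn{extension} of $\Omega$ is a standard Borel $G$-space $Y$ with an equivariant Borel map $y\mapsto b_y\in\Omega$. We write $\rho_y$ for $\rho_{b_y}$, so that $\rho_y(gs)=\rho_y(g)\rho_{g^{-1}y}(s)$. A probability measure $\lambda$ on $Y$ is \dfn{conformal} if
\begin{equation}\label{eq:conformal}
\int F(g^{-1}y)\,\rho_y(g)\,d\lambda(y)=\int F\,d\lambda\qquad\text{for all }g\in G\text{ and Borel }F\ge0.
\end{equation}
Such a measure is quasi-invariant, its image in $\Omega$ is conformal, and its product with a pmp action is conformal.

For $y\in Y$ with $b_y=b_e$ and a nonempty finite $\tau$, put $\lambda_{\tau,y}:=\m(\tau)^{-1}\sum_{g\in\tau}\m(g)\,\delta_{g^{-1}y}$.

\begin{lemma}\label{lem:limits}
Let $Y$ be a compact metrizable extension for which the action and $y\mapsto b_y$ are continuous. For each $j$, let $\lambda_j$ be a mixture of measures $\lambda_{\tau,y}$ with $\tau$ $j$-stable. Then every weak* limit point of $(\lambda_j)$ is conformal. In particular, $\Omega$ carries a conformal measure.
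\end{lemma}

\begin{proof}
If $b_y=b_e$, then $\m(g)\rho_{g^{-1}y}(s)=\m(gs)$. Hence for continuous $F$,
\[
\Big|\int F(s^{-1}y')\rho_{y'}(s)\,d\lambda_{\tau,y}(y')-\int F\,d\lambda_{\tau,y}\Big|\le\|F\|_\infty\frac{\m(\tau s\,\triangle\,\tau)}{\m(\tau)}.
\]
Both $\tau s\setminus\tau$ and $(\tau\setminus\tau s)s^{-1}$ lie in $\tau^{2|s|}\setminus\tau$. So for $j\ge2|s|$ the right side is at most $2e^{h|s|}\|F\|_\infty/j$, and \eqref{eq:conformal} holds in the limit. For the last assertion, $\m(B_n)$ grows subexponentially by the definition of $h$, so for every $j$ some ball is $j$-stable.
\end{proof}

\section{Gates and tree-like sets}\label{sec:gates}

\subsection{Projections}
Fix a contracting element $a$ with constant $\alpha$, and put $\Lambda:=\langle a\rangle o$. For $p\in Z$, let $\pi(p)$ be the nonempty finite set of $n\in\Z$ with $d(p,a^no)=d(p,\Lambda)$. Fix an integer $\theta\ge1$ such that $d(a^m,a^n)\le2\alpha$ implies $|m-n|\le\theta$. Then the image under $\pi$ of any point, and of any geodesic staying at distance at least $\alpha$ from $\Lambda$, has diameter at most $\theta$. Put $K:=\alpha+2\theta|a|$.

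\begin{lemma}\label{lem:pass}
Let $m\in\pi(p)$ and $n\in\pi(p')$ with $n-m>\theta$, and let $m\le j\le n$. Then every geodesic $\gamma$ between $p$ and $p'$ passes within $K$ of $a^jo$.
\end{lemma}

\begin{proof}
The sets $\{t:\min\pi(\gamma(t))\le j\}$ and $\{t:\max\pi(\gamma(t))\ge j\}$ are closed, nonempty, and cover the domain of $\gamma$. So they share a point $t$, and $\pi(\gamma(t))\subseteq[j-\theta,j+\theta]$. Since $n-m>\theta$, the geodesic comes within $\alpha$ of $\Lambda$. Let $t'$ be a time closest to $t$ at which it does. Either $t'=t$, or $\gamma$ stays at distance at least $\alpha$ from $\Lambda$ between $t$ and $t'$. In both cases $\pi(\gamma(t'))\subseteq[j-2\theta,j+2\theta]$, so $d(\gamma(t'),a^jo)\le K$.
\end{proof}

The next lemma is a form of Behrstock's inequality.

\begin{lemma}\label{lem:behrstock}
There are $u\in G$ and an integer $J\ge0$ such that for every $p\in Z$, at least one of $\pi(p)$ and $\pi(u^{-1}p)$ is contained in $[-J,J]$.
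\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pass}, a geodesic from $a^mo$ to $a^no$ passes within $K$ of all intermediate points $a^jo$. Hence it stays within $3K+|a|$ of $\Lambda$. Put $K':=4K+|a|$.

Suppose that $\pi(u\Lambda)$ is unbounded. Applying Lemma~\ref{lem:pass} to geodesics with endpoints in $u\Lambda$, we get $d(a^jo,u\Lambda)\le K'$ for infinitely many $j$. As $B_{K'}$ is finite, this gives $ua^lu^{-1}=a^{l'}$ for some $l,l'\ne0$. A relation of the same form follows if $\pi(u^{-1}\Lambda)$ is unbounded. The relation makes $\pi(u\Lambda)$ unbounded in both directions, so $d(o,u\Lambda)\le K'$, that is, $u\in B_{K'}\langle a\rangle$. Since $G$ is not virtually cyclic, we can therefore fix $u$ and $J_0$ with $\pi(u\Lambda)\cup\pi(u^{-1}\Lambda)\subseteq[-J_0,J_0]$.

Choose $J\ge J_0+\theta$ such that $d(a^n,a^{n'})>4K$ whenever $|n|>J$ and $|n'|\le J_0$. Suppose that $n\in\pi(p)$ and $|n|>J$, and let $w$ be a point of $u\Lambda$ nearest to $p$. Then $d(a^no,w)>2K$, since otherwise $d(a^n,a^{n'})\le4K$ for $n'\in\pi(w)$. A geodesic from $p$ to $w$ passes within $K$ of $a^no$, so
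\[
d(p,u\Lambda)\ge d(p,\Lambda)+d(a^no,w)-2K>d(p,\Lambda).
\]
Symmetrically, $\pi(u^{-1}p)\not\subseteq[-J,J]$ gives the opposite strict inequality.
\end{proof}

\subsection{The gate}
Put $V_j^+:=\{z\in G:\min\pi(zo)\ge j\}$ and $V_j^-:=\{z\in G:\max\pi(zo)\le j\}$, so that $aV_j^\pm=V_{j+1}^\pm$. Fix an integer $L>2\theta$ with $d(a^\theta,a^L)>2K$, and define
\[
C:=V_0^-,\qquad C_0:=V^-_{-\theta}\subseteq C,\qquad U:=\overline{\{b_z:z\in V_L^+\}}\subseteq\Omega.
\]

\begin{prop}[Gate properties]\label{prop:gate}\leavevmode
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item If $z_i\in G$ and $b_{z_i}\to b\in U$, then for all large $i$, every geodesic from $z_io$ to a point of $Co$ passes within $K$ of $o$.
\item If $g\notin C$, then $|g|\le d(g,C_0)+K$.
\item There is a two-element set $Q\subseteq G$ with $QC_0=G$.
\item There are $q_1,q_2,q_3\in G$ with $q_1U\cup q_2U=\Omega$ and $q_3U\subseteq q_1U\cap q_2U$.
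\end{enumerate}
\end{prop}

\begin{proof}
Put $\eta:=d(a^\theta,a^L)-2K>0$. If $z\in V_L^+$, a geodesic from $zo$ to $a^\theta o$ passes within $K$ of $a^Lo$, so $b_z(a^L)-b_z(a^\theta)\le-\eta$. If $z\notin V^+_{\theta+1}$, a geodesic from $zo$ to $a^Lo$ passes within $K$ of $a^\theta o$, so $b_z(a^L)-b_z(a^\theta)\ge\eta$. Thus in (G1) we have $z_i\in V^+_{\theta+1}$ for large $i$, and Lemma~\ref{lem:pass} applies with $j=0$. The same lemma shows that a geodesic from $C_0o$ to $(G\setminus C)o$ passes within $K$ of $o$, which gives (G2).

By Lemma~\ref{lem:behrstock},
\[
G=V_J^-\cup uV_J^-=V^+_{-J}\cup uV^+_{-J}\qquad\text{and}\qquad V^+_{J+1}\subseteq V^+_{-J}\cap uV^+_{-J}.
\]
The sets $V_j^-$ are translates of $C_0$ and the sets $V_j^+$ are translates of $V_L^+$. This gives (G3), and (G4) after taking closures.
\end{proof}

By (G4), every conformal measure on $\Omega$ gives $U$ positive measure. By (G1), $b(g)\ge|g|-2K$ for $b\in U$ and $g\in C$. Since $b$ is $1$-Lipschitz, it follows that
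\begin{equation}\label{eq:upper}
\m(k)\le\rho_b(k)\le e^{h(2K+R)}\m(k)\qquad\text{for }b\in U\text{ and }k\in C^R.
\end{equation}
Put $\bar q:=\max_{q\in Q}|q|$, $K_1:=K+\bar q$, and $R_1:=8K+2$. The following lemma replaces the fact that two intersecting rooted subtrees of a tree have comparable roots.

\begin{lemma}\label{lem:order}
If $b\in U\cap kU$, $g\in C\cap kC$, and $b(k)>-1$, then $k\in\{g\}^{R_1}$.
\end{lemma}

\begin{proof}
Apply (G1) to $b$ and to $k^{-1}b$. We get $z\in G$ with $b_z(k)>-1$ and a geodesic from $go$ to $zo$ containing points $p$ and $p'$ within $K$ of $o$ and $ko$, respectively. Then $-1<b_z(k)\le d(go,p)-d(go,p')+2K$. As $p$ and $p'$ lie on one geodesic issuing from $go$, this implies $d(p,p')+d(p',go)\le d(p,go)+4K+2$. Therefore
\[
|k|+d(k,g)\le d(p,p')+d(p',go)+3K\le|g|+8K+2.\qedhere
\]
\end{proof}

\subsection{Examples of tree-like sequences}
We use a form of Sullivan's shadow lemma.

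\begin{lemma}\label{lem:shadow}
There is a constant $c$ with the following property. Let $\Sigma\subseteq G$, and suppose that $d(g,g')\le D$ whenever $g,g'\in\Sigma$ and $go,g'o$ are within $K_1$ of a common geodesic issuing from $o$. Then $\m(\Sigma)\le c\,|B_D|$.
\end{lemma}

\begin{proof}
Fix a conformal measure $\nu$ on $\Omega$. For $g\in\Sigma$, use (G3) to pick $q\in Q$ with $(gq)^{-1}\in C$, and put $O(g):=gqU$. By \eqref{eq:conformal} and \eqref{eq:lower},
\[
\nu(O(g))=\int_U\rho_b((gq)^{-1})\,d\nu(b)\ge e^{-h\bar q}\,\nu(U)\,\m(g).
\]
Let $b\in O(g)\cap O(g')$ and $b_{z_i}\to b$. Since $e\in gqC$, (G1) shows that for large $i$ a geodesic from $o$ to $z_io$ passes within $K_1$ of $go$, and likewise of $g'o$. So each $b$ lies in at most $|B_D|$ of the sets $O(g)$. Now sum over $g\in\Sigma$.
\end{proof}

\begin{prop}\label{prop:treelike}\leavevmode
\begin{enumerate}[(i)]
\item For each $R$, $\sup_n\m(B_{n+R}\setminus B_n)<\infty$. Hence $(B_n)$ is tree-like.
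\item Suppose that triangles in $Z$ are $\delta$-slim, and let $r\ge r_0:=2(K_1+\delta)$. If $W_n$ are arbitrary nonempty finite sets, $W_n^{r_0}\subseteq\tau_n\subseteq W_n^r$, and $\m(\tau_n)\to\infty$, then $(\tau_n)$ is tree-like.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), apply Lemma~\ref{lem:shadow} with $D=R+4K_1$.

For (ii), we bound the weight of $\Sigma:=\tau_n^R\setminus\tau_n\subseteq W_n^{r+R}\setminus W_n^{r_0}$ independently of $n$. Let $T$ be a union of geodesics $[o,wo]$, one for each $w\in W_n$. Recall that
\begin{equation}\label{eq:gromov}
2d(go,[o,wo])-4\delta\le|g|+d(g,w)-|w|\le2d(go,[o,wo]).
\end{equation}
So every $g\in\Sigma$ satisfies $K_1+\delta<d(go,T)\le r':=(r+R)/2+2\delta$. Let $g,g'\in\Sigma$ be such that $go,g'o$ are within $K_1$ of points $p,p'$ that lie in this order on a geodesic issuing from $o$. Pick $t\in T$ with $d(p',t)\le r'+K_1$, and consider a triangle with sides $[o,p']\ni p$, $[o,t]\subseteq T$, and $[t,p']$. Since $d(p,T)>\delta$, the point $p$ is within $\delta$ of $[t,p']$. Thus $d(g,g')\le r'+3K_1+\delta$, and Lemma~\ref{lem:shadow} applies.
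\end{proof}

\section{The covering argument and the backward ergodic theorem}\label{sec:backward}

In this section, $Y$ is any extension of $\Omega$, $\lambda$ is any conformal measure on $Y$, and $Y^+:=\{y:b_y\in U\}$. Suprema over $\tau$ range over nonempty finite sets.

\subsection{Maximal inequalities}

\begin{theorem}[Backward maximal inequality]\label{thm:backmax}
For $F\in L^1(Y,\lambda)$ and $y\in Y^+$, put
\[
F^*(y):=\sup_{\tau\subseteq C}\frac1{\m(\tau^{R_1})}\sum_{g\in\tau}|F(g^{-1}y)|\,\rho_y(g).
\]
Then $\lambda\{y\in Y^+:F^*(y)>t\}\le2e^{h(2K+R_1)}\|F\|_1/t$ for all $t>0$.
\end{theorem}

\begin{proof}
Fix an integer $n\ge1$. Let $E$ be the set of $y\in Y^+$ for which the displayed ratio exceeds $t$ for some $\tau\subseteq C\cap B_n$, and let $\tau_y$ be a Borel choice of such a set. It suffices to prove the bound for $\lambda(E)$.

Let $Y_0$ be a free pmp action of $G$, such as the free part of the Bernoulli shift $[0,1]^G$. Replace $Y$ by $Y\times Y_0\times\R/4n\Z$, with the product measure and the action
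\[
g^{-1}(y,y_0,\ell):=(g^{-1}y,\ g^{-1}y_0,\ \ell+b_y(g)).
\]
The measure is still conformal. Now the action is free, and the last coordinate satisfies $\ell(g^{-1}y)=\ell(y)+b_y(g)$ modulo $4n$. The set $E':=\{y\in E:\ell(y)\in[0,2n)\}$ has measure $\lambda(E)/2$. On $E'$ we regard $\ell$ as real-valued.

Call distinct $y,y'\in E'$ adjacent if $g^{-1}y=g'^{-1}y'$ for some $g\in\tau_y$ and $g'\in\tau_{y'}$. In that case $y'=k^{-1}y$ with $k:=gg'^{-1}\in B_{2n}$, so this Borel graph has bounded degree. Moreover, $b_y\in U\cap kU$ and $g\in C\cap kC$. Finally, $\ell(y')-\ell(y)=b_y(k)$, because the two sides are congruent modulo $4n$ and differ by less than $4n$.

A Borel graph of bounded degree has a Borel maximal independent set \cite[Section 4]{KST}. For $j=0,\dots,2n-1$ in turn, select such a set among the points $y\in E'$ with $\lfloor\ell(y)\rfloor=j$ that are not adjacent to a previously selected point. The set $I$ of all selected points is independent. Each $y'\in E'\setminus I$ is adjacent to some $y\in I$ with $\ell(y')-\ell(y)>-1$. By Lemma~\ref{lem:order}, every $y'\in E'$ therefore has the form $k^{-1}y$ with $y\in I$ and $k\in\tau_y^{R_1}$ (take $k=e$ if $y'\in I$). Using \eqref{eq:conformal}, \eqref{eq:upper}, and the choice of $\tau_y$,
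\begin{align*}
\lambda(E')&\le\int_I\sum_{k\in\tau_y^{R_1}}\rho_y(k)\,d\lambda(y)\le e^{h(2K+R_1)}\int_I\m(\tau_y^{R_1})\,d\lambda(y)\\
&\le\frac{e^{h(2K+R_1)}}t\int_I\sum_{g\in\tau_y}|F(g^{-1}y)|\,\rho_y(g)\,d\lambda(y).
\end{align*}
By \eqref{eq:conformal}, the last integral equals $\int|F(y')|\cdot|\{g:gy'\in I,\ g\in\tau_{gy'}\}|\,d\lambda(y')$. The cardinality is at most $1$, since $I$ is independent and the action is free.
\end{proof}

\begin{cor}[Maximal inequality for pmp actions]\label{cor:max}
Put $R_2:=R_1+2\bar q$. There is a constant $c$ such that for every pmp action $G\actson(X,\mu)$ and $f\in L^1(X,\mu)$, the function
\[
Mf(x):=\sup_{\tau\subseteq G}\frac1{\m(\tau^{R_2})}\sum_{g\in\tau}|f(g^{-1}x)|\,\m(g)
\]
satisfies $\mu\{Mf>t\}\le c\|f\|_1/t$ for all $t>0$.
\end{cor}

\begin{proof}
Define $M_Cf$ in the same way, but with $\tau\subseteq C$ and with $R_1$ in place of $R_2$. Fix a conformal measure $\nu$ on $\Omega$, and put $F(x,b):=f(x)$ on $(X\times\Omega,\mu\times\nu)$. By \eqref{eq:lower}, $M_Cf(x)\le F^*(x,b)$ for all $b\in U$. As $\nu(U)>0$, Theorem~\ref{thm:backmax} shows that $M_C$ is of weak type $(1,1)$.

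Given $\tau$, put $\tau_q:=C\cap q^{-1}\tau$ for $q\in Q$. Then $\tau=\bigcup_qq\tau_q$ by (G3), and $q(\tau_q^{R_1})\subseteq\tau^{R_2}$ by \eqref{eq:hull}. Hence $Mf(x)\le e^{2h\bar q}\sum_{q\in Q}M_Cf(q^{-1}x)$.
\end{proof}

\subsection{Backward ergodic theorem}
For a finitely supported function $w$ on $G$, put $\|w\|:=\sum_g|w(g)|\,\m(g)$. Call a sequence of nonzero functions $w_i\ge0$, with finite supports contained in $C$, \dfn{admissible} if
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $\|w_i\|_\infty\,\m\big((\supp w_i)^{R_1}\big)=O(\|w_i\|)$;
\item $\|w_i(\,\cdot\,s)-w_i\|=o(\|w_i\|)$ for each $s\in G$.
\end{enumerate}

\begin{theorem}[Backward pointwise ergodic]\label{thm:backward}
Let $F\in L^1(Y,\lambda)$, and let $\overline F$ be its conditional expectation on the $G$-invariant sets. For a.e.\ $y\in Y^+$ and for all admissible sequences $(w_i)$,
\[
\frac{\sum_gw_i(g)\rho_y(g)F(g^{-1}y)}{\sum_gw_i(g)\rho_y(g)}\to\overline F(y).
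\]
\end{theorem}

\begin{proof}
We may assume that $\overline F=0$. For $s\in G$ and a bounded Borel function $H$, put $D_sH(y):=\rho_y(s)H(s^{-1}y)-H(y)$. By \eqref{eq:conformal}, $\int\varphi\,D_sH\,d\lambda=\int(\varphi(sy)-\varphi(y))H(y)\,d\lambda(y)$ for $\varphi\in L^\infty$. So a bounded function that annihilates every $D_sH$ is invariant, and hence annihilates $F$. By Hahn--Banach, $F$ is the $L^1$ limit of finite sums $F_j$ of functions $D_sH$.

For $y\in Y^+$, the cocycle identity gives
\[
\sum_gw_i(g)\rho_y(g)\,D_sH(g^{-1}y)=\sum_g\big(w_i(gs^{-1})-w_i(g)\big)\rho_y(g)H(g^{-1}y).
\]
Only $g\in C\cup Cs\subseteq C^{2|s|}$ contribute, so this is $o(\|w_i\|)$ by \eqref{eq:upper} and (A2). The denominator in the statement is at least $\|w_i\|$. Thus the averages of each $F_j$ tend to $0$. By (A1), the averages of $F-F_j$ are bounded by $(F-F_j)^*(y)$ times a constant depending only on $(w_i)$. By Theorem~\ref{thm:backmax}, $\inf_j(F-F_j)^*=0$ a.e.\ on $Y^+$.
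\end{proof}

\begin{lemma}\label{lem:admissible}
There is an admissible sequence with $w_i\le1$ and $\|w_i\|\to\infty$.
\end{lemma}

\begin{proof}
By divergence, there are $n_i$ with $\m(B_{n_i})\ge i\,\m(B_{2i})$. Put
\[
\chi_i(g):=\max\{0,\,1-d(g,C_0)/i\},\qquad w_i:=\chi_i\one_{C\cap B_{n_i}}.
\]
We have $B_{n_i-\bar q}\subseteq Q(C_0\cap B_{n_i})$ by (G3). With Proposition~\ref{prop:treelike}(i), this gives $\|w_i\|\ge c\,\m(B_{n_i})$ for some $c>0$ and all large $i$; discard the remaining $i$. Now (A1) follows, since $(\supp w_i)^{R_1}\subseteq B_{n_i+R_1}$. By (G2), $w_i$ agrees with $\chi_i\one_{B_{n_i}}$ outside $B_{i+K}$. As $\chi_i$ is $(1/i)$-Lipschitz,
\[
\|w_i(\,\cdot\,s)-w_i\|\le\m(B_{i+K+|s|})+\m(B_{n_i+|s|}\setminus B_{n_i-|s|})+\frac{|s|}i\,\m(B_{n_i})=o(\m(B_{n_i})).\qedhere
\]
\end{proof}

\section{Application to pmp actions}\label{sec:pmp}

Fix $(w_i)$ as in Lemma~\ref{lem:admissible}. For a pmp action $G\actson(X,\mu)$ and $b\in U$, put
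\[
P_i^bf(x):=\frac{\sum_gw_i(g)\rho_b(g)f(g^{-1}x)}{\sum_gw_i(g)\rho_b(g)}.
\]
This depends only on $b|_C$. More precisely, for all $x$,
\begin{equation}\label{eq:equi}
|P_i^bf(x)-P_i^{b'}f(x)|\le(e^{2h\eta}-1)\sup|f|\qquad\text{if }|b-b'|\le\eta\text{ on }C.
\end{equation}

\subsection{Horofunctions seen through the gate}

\begin{lemma}\label{lem:types}
In the respective cases of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}[(a)]
\item For all $b,b'\in U$, the sequence $(w_i\rho_{b'}/\rho_b)$ is admissible.
\item The set $\{b|_C:b\in U\}$ is finite.
\item The set $\{b|_C:b\in U\}$ is totally bounded in the supremum distance.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in V_L^+$ and $g\in C$, a geodesic from $zo$ to $go$ passes within $K$ of $o$. So
\[
b_z(g)=\min\big\{d(go,p)+\big(d(p,zo)-d(o,zo)\big):\ p\in Z,\ d(p,o)\le K\big\}.
\]
In case (b) we may restrict to vertices $p$, so $b_z|_C$ is determined by the integer vector $b_z|_{B_K}$, which has finitely many possible values. In case (c), the functions $p\mapsto d(p,zo)-d(o,zo)$ on the compact $K$-ball form a totally bounded family, by Arzel\`a--Ascoli. Both conclusions pass to pointwise limits, which proves (b) and (c).

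For (a), fix $s\in G$ and write $g':=gs$. We claim that, uniformly in $z\in V_L^+$,
\begin{equation}\label{eq:smooth}
d(z,g')-d(z,g)\le|g'|-|g|+o(1)\qquad\text{as }|g|\to\infty\text{ with }g\in C.
\end{equation}
If $d$ is strongly hyperbolic, apply \eqref{eq:strong} to $(z,g',g,e)$ and use $d(z,g)\ge|z|+|g|-2K$:
\[
e^{\epsilon(d(z,g')-d(z,g)-|g'|+|g|)}\le1+e^{\epsilon(|s|+2K-|g|-|g'|)}.
\]
If $Z$ is CAT(0), take $p\in[zo,go]$ within $K$ of $o$. Then $d(z,g')-d(z,g)\le d(p,g'o)-d(p,go)$. The CAT(0) quadrilateral inequality \cite{BeN} gives
\[
\big|d(p,g'o)^2-d(p,go)^2-|g'|^2+|g|^2\big|\le2\,d(p,o)\,d(g,g')\le2K|s|.
\]
Factoring the differences of squares, we see that $d(p,g'o)-d(p,go)$ is within $4K|s|/(|g|+|g'|)$ of $|g'|-|g|$. This proves \eqref{eq:smooth}.

Apply \eqref{eq:smooth} also with $g$ and $g'$ exchanged, and pass to limits in $z$. For every $b\in U$ we get $b(gs)-b(g)=|gs|-|g|+o(1)$ as $|g|\to\infty$ with $g,gs\in C$. So $\psi:=\rho_{b'}/\rho_b$ satisfies $\psi(gs)-\psi(g)\to0$ along such $g$, and $e^{-2hK}\le\psi\le e^{2hK}$ on $C$. These bounds give (A1) for $w_i\psi$. Also,
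\[
|(w_i\psi)(gs)-(w_i\psi)(g)|\le e^{2hK}|w_i(gs)-w_i(g)|+w_i(g)\,|\psi(gs)-\psi(g)|\,\one_C(gs).
\]
This gives (A2), because $w_i\le1$ and $\|w_i\|\to\infty$.
\end{proof}

In case (b), let $D_0$ be the cardinality of $\{b|_C:b\in U\}$, and \emph{define} $N$ as the intersection of all subgroups of index at most $2D_0$. It is normal, and it has finite index because $G$ is finitely generated. In each case, $\cH:=L^2(X,\cA,\mu)$ is a closed $G$-invariant subspace.

The point of the next proposition is that convergence holds on a product set.

\begin{prop}\label{prop:product}
Let $f$ be a bounded Borel function with $f\perp\cH$, and let $\nu$ be a conformal measure on $\Omega$. There are a $\mu$-conull set $X_0$ and a $\nu$-conull set $\Omega_0$ such that $P_i^bf(x)\to0$ for every $x\in X_0$ and every $b\in\Omega_0\cap U$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:backward} to $F(x,b):=f(x)$ on $(X\times\Omega,\mu\times\nu)$, choosing $\overline F$ bounded, Borel, and everywhere invariant. Put $\varphi_b:=\overline F(\cdot,b)\in L^2(X,\mu)$, so that $\varphi_{kb}=k\varphi_b$. By Fubini, there is an invariant conull $\Omega_0\subseteq\Omega$ such that for each $b\in\Omega_0\cap U$, the conclusion of the theorem holds at $(x,b)$ for a.e.\ $x$. For these $b$ we have $P_i^bf\to\varphi_b$ a.e.\ and in $L^2$. Since $\cH^\perp$ is closed and invariant, $\varphi_b\perp\cH$.

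Put $\Phi:=\{\varphi_b:b\in\Omega_0\}$ and $\Phi_U:=\{\varphi_b:b\in\Omega_0\cap U\}$. The set $\Phi$ is $G$-invariant, and $\Phi=q_1\Phi_U\cup q_2\Phi_U$ by (G4). We show that $\Phi\subseteq\cH$, which forces $\Phi=\{0\}$.

In case (a), $P_i^{b'}f(x)$ is the average in Theorem~\ref{thm:backward} at the point $(x,b)$ for the admissible sequence $(w_i\rho_{b'}/\rho_b)$. Hence for each $b\in\Omega_0\cap U$ and a.e.\ $x$,
\begin{equation}\label{eq:hopf}
P_i^{b'}f(x)\to\varphi_b(x)\qquad\text{for all }b'\in U.
\end{equation}
So $\Phi_U$ has a single element $v$, and $\varphi_b=q_jv$ on $\Omega_0\cap q_jU$. The set $\Omega_0\cap q_1U\cap q_2U$ is nonempty by (G4), so $q_1v=q_2v$. Thus $\Phi$ has a single element, which is $G$-invariant.

In case (b), $|\Phi|\le2D_0$. So the stabilizer of each element of $\Phi$ has index at most $2D_0$ and contains $N$. In case (c), $\Phi$ is precompact in $L^2$ by \eqref{eq:equi} and Lemma~\ref{lem:types}, so each of its elements has precompact orbit.

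It remains to find $X_0$. In case (a), use \eqref{eq:hopf} for one $b$. In cases (b) and (c), take a countable subset of $\Omega_0\cap U$ that is dense for the supremum distance on $C$. Let $X_0$ be the set on which $P_i^bf\to0$ for all $b$ in this subset, and apply \eqref{eq:equi}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We must show that $A_{\tau_n}f(x)\to0$ when $\E[f|\cA]=0$. Such an $f$ is an $L^1$ limit of bounded functions $f_j$ with $\E[f_j|\cA]=0$. Along any tree-like sequence, $\limsup_n|A_{\tau_n}(f-f_j)|\le M(f-f_j)$, and $\inf_jM(f-f_j)=0$ a.e.\ by Corollary~\ref{cor:max}. So we may assume that $|f|\le1$ and $f\perp\cH$.

Pass to the factor $x\mapsto(f(g^{-1}x))_{g\in G}\in[-1,1]^G$. The space $\cH$ of the factor embeds in that of $X$, so the orthogonality is kept. We may thus assume that $X$ is compact and metrizable, and that the action and $f$ are continuous.

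Suppose that the conclusion fails. After possibly replacing $f$ by $-f$, there is $\e>0$ such that the Borel set
\[
E:=\{x:\text{ for every }j\text{ there is a $j$-stable }\tau\text{ with }A_\tau f(x)>\e\}
\]
has positive measure. There are countably many finite sets, so we can choose witnesses $\tau_j(x)$ in a Borel way. On $X\times\Omega$, define
\[
\lambda_j:=\frac1{\mu(E)}\int_E\lambda_{\tau_j(x),(x,b_e)}\,d\mu(x),
\]
and let $\lambda$ be a weak* limit point. It is conformal by Lemma~\ref{lem:limits}. The continuous function $F(x,b):=f(x)$ satisfies $\int F\,d\lambda\ge\e$.

Next, the $X$-marginal of $\lambda$ is absolutely continuous with respect to $\mu$. Indeed, let $O\subseteq X$ be open. For $j\ge R_2$ we have $A_{\tau_j(x)}\one_O(x)\le2M\one_O(x)$. As $M\one_O\le1$, Corollary~\ref{cor:max} gives, for every $t>0$,
\[
\lambda(O\times\Omega)\le\frac2{\mu(E)}\int M\one_O\,d\mu\le\frac2{\mu(E)}\Big(t+\frac{c\,\mu(O)}t\Big).
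\]
Absolute continuity follows from the outer regularity of $\mu$.

Apply Proposition~\ref{prop:product} to the $\Omega$-marginal $\nu$ of $\lambda$. Both $X_0\times\Omega$ and $X\times\Omega_0$ are $\lambda$-conull, so $P_i^bf(x)\to0$ for $\lambda$-a.e.\ $(x,b)\in X\times U$. By Theorem~\ref{thm:backward} for $\lambda$, this limit is $\overline F(x,b)$, where the conditional expectation is now taken with respect to $\lambda$. So $\overline F$ vanishes a.e.\ on $X\times U$, and then a.e.\ on $X\times\Omega$, by invariance and (G4). This contradicts $\int F\,d\lambda\ge\e$.
\end{proof}

\section{Application to hyperbolic groups}\label{sec:hyp}

\begin{proof}[Proof of Theorems~\ref{thm:green} and~\ref{thm:word}]
For Theorem~\ref{thm:word}, let $Z$ be the Cayley graph. For Theorem~\ref{thm:green}, we use the Green metric $d(g,k):=-\log\big(\cG(g^{-1}k)/\cG(e)\big)$. It is left-invariant, quasi-isometric to the word metric, and strongly hyperbolic \cite[Section 6]{NiS}. Let $Z$ be the injective hull of $(G,d)$. This is a geodesic space that contains $(G,d)$ isometrically, to which the action extends, and it is hyperbolic by \cite[Proposition 1.3]{Lan}.

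For the Green metric we have $h=1$. Indeed, $\sum_g\cG(g)=\infty$ gives $h\ge1$. Conversely, nonamenability gives $\zeta^{*j}(g)\le\varrho^j$ for some $\varrho<1$, where $\zeta$ is the step distribution. So for a suitable $c$ and all $g\in B_n$, $n\ge1$, the terms with $j\le cn$ contribute at least half of $\cG(g)$. Summing over $B_n$ gives $|B_n|e^{-n}=O(n)$. Thus $\m=\cG/\cG(e)$, and the action is divergent.

In both cases $Z$ is hyperbolic, and elements of infinite order have quasi-geodesic orbits, hence are contracting. So Assumption~\ref{ass} holds. Let $W$ be a geodesic tree. Its branches are uniform quasi-geodesics in $Z$. By \eqref{eq:gromov} and the Morse lemma, $W^{r_0}$ lies in the $\Delta_0$-neighborhood of $W$ in the word metric, with $\Delta_0$ independent of $W$. By \eqref{eq:hull}, the $\Delta$-neighborhood of $W$ lies in $W^r$, with $r$ depending only on $\Delta$. So $(\tau_n)$ is tree-like by Proposition~\ref{prop:treelike}(ii). Now apply Theorem~\ref{thm:main}(a) or (b).
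\end{proof}

\begin{remark}\label{rem:free}
Let $Z$ be the standard Cayley graph of $\F_r$, which is CAT(0), and let $\tau\ni e$ be a finite subtree. Then $\tau^R$ is the $\lfloor R/2\rfloor$-neighborhood of $\tau$. The vertices at a given positive distance from $\tau$ form an antichain, so their total $\m_u$-weight is at most $1$. Hence $\m_u(\tau^R\setminus\tau)\le R/2$. Since $\m_u$ is proportional to $\m$ away from $e$, Theorem~\ref{thm:main}(a) contains Theorem~\ref{thm:TZ}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:cesaro}]
By Coornaert \cite{Coo}, $|S_j|e^{-hj}$ is bounded above and away from $0$. By \cite[Section 3]{BKK}, there is $p$ such that on each residue class modulo $p$, $|S_j|$ is asymptotic to a constant times a power of $j$ times an exponential. Together these give $e^{hj}/|S_j|=\psi(j)+o(1)$ for a function $\psi$ on $\Z/p\Z$, and $\m(B_n)$ is comparable to $n$.

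Let $N'$ be the intersection of all subgroups of index at most $2pD_0$. We claim that if $\E[f|\cI_{N'}]=0$, then
\begin{equation}\label{eq:twisted}
\frac1{\m(B_n)}\sum_{g\in B_n}\psi(|g|)f(g^{-1}x)\,\m(g)\to0\qquad\text{a.e.}
\end{equation}
Run Section~\ref{sec:pmp} with $\Omega$ replaced by its compact extension $\Omega\times\Z/p\Z$, on which $g^{-1}(b,t):=(g^{-1}b,\,t+b(g))$. Replace $U$ by $U\times\Z/p\Z$, the point $b_e$ by $(b_e,0)$, and $F$ by $F(x,b,t):=\psi(t)f(x)$. The numerator of $P_i^bf$ acquires the factor $\psi(t+b(g))$. It is still a linear combination of translates of $f$, and it depends only on $(b|_C,t)$. So in Proposition~\ref{prop:product} we have $|\Phi|\le2pD_0$, and the elements of $\Phi$ are $N'$-invariant and hence zero. Since $g^{-1}(b_e,0)=(g^{-1}b_e,|g|)$, the proof of Theorem~\ref{thm:main} now gives \eqref{eq:twisted}.

As $Mf<\infty$ a.e., the error term $o(1)$ does not affect the limit. So the Ces\`aro means of $f$ tend to $0$ a.e.\ when $\E[f|\cI_{N'}]=0$. For an $N'$-invariant function, the Ces\`aro means depend only on the numbers $\frac1{n+1}\sum_{j\le n}|S_j\cap gN'|/|S_j|$. These converge to limits $\kappa(gN')$, by \cite[Corollary 1]{BKK} applied to the action on $G/N'$.
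\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[A non-invariant limit, and the need for thickening]\label{ex:product}
Let $G=\F_2\times\Z/2\Z$, generated by the standard generators of $\F_2$ and the nontrivial element of $\Z/2\Z$. In \cite{BN}, such metrics serve as examples where the Gromov and horofunction boundaries differ. For $n\ge2$, exactly $3/4$ of $S_n$ lies in $\F_2\times\{0\}$. Let $G$ act on $X=\Z/2\Z$ through the second factor, and let $f=\one_{\{0\}}$. The Ces\`aro means, and the $\m$-averages over balls, tend to $3/4$ at one point and to $1/4$ at the other.

Balls of $\F_2\times\{0\}$ are geodesic trees, and any weighted average of $f$ over them equals $f(x)$. So Theorem~\ref{thm:green} fails with $\Delta=0$.
\end{example}

\begin{example}[No limit for a word metric]\label{ex:nolimit}
Let $G=\langle s,t\mid s^2,t^3\rangle\times\Z/2\Z$. Take as generators the elements $(t^{-i}st^j,0)$ with $i,j\in\{0,1\}$ (first type) and $(t^{\pm1},1)$ (second type). Let $w=t^\alpha st^{\pm1}s\cdots st^\beta$ be a normal form with $n\ge1$ letters $s$ and $\alpha,\beta\in\{0,\pm1\}$. Put $c:=\one_{\alpha=1}+\one_{\beta=-1}$. Then
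\[
|(w,\epsilon)|=\begin{cases}n+c&\text{if }\epsilon\equiv c\pmod2,\\ n+c+1&\text{otherwise.}\end{cases}
\]

To see the lower bound, note that any word representing $(w,\epsilon)$ has length congruent to $n+\epsilon$ modulo $2$. It has either at least $n+2$ generators of the first type, or exactly $n$. In the latter case no letters $s$ cancel, so $\alpha=1$ and $\beta=-1$ each require a generator of the second type. For the upper bound, the first-type generators absorb all interior powers of $t$, as well as $\alpha\in\{0,-1\}$ and $\beta\in\{0,1\}$. The parity can be changed with one more generator of the second type, using $1=t\cdot t^{-1}$, $t^{-1}=t^{-1}\cdot1$, or $t=t^{-1}\cdot t^{-1}$ in the prefix.

Thus $h=\log2$. Let $\tau_m^\alpha$ consist of the elements $(w,\epsilon)$ with a given $\alpha$ and with $1\le n\le m$. This is the preimage of one branch of a ball in the trivalent tree with vertex set $\langle s,t\rangle/\langle t\rangle$, and $d$ differs from the tree distance by a bounded amount. So, uniformly in $m$, the set $\tau_m^\alpha$ differs by a set of bounded weight from its $R$-hull. The same is true of the $\Delta$-neighborhood of a geodesic tree joining $e$ to all points of $\tau_m^\alpha$.

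For $\alpha=0$, summing over $\beta$ shows that the weights of $\epsilon=0$ and $\epsilon=1$ are in the ratio $(1+1+\frac14):(\frac12+\frac12+\frac12)=3:2$. For $\alpha=1$ the ratio is $2:3$. Alternating between the two branches gives a tree-like sequence along which the averages of $\one_{\{0\}}$ on $X=\Z/2\Z$ do not converge.
\end{example}

\begin{example}[The Kronecker factor]
Let $\chi:\F_2\to\R/\Z$ be a homomorphism with dense image. Let $Z$ be the product of the Cayley tree with $\R/\Z$, with the sum metric and the diagonal action. This is a proper hyperbolic space, and $|g|$ is the word length plus $\|\chi(g)\|$, where $\|\cdot\|$ is the distance to $0$. Let $\F_2$ act on $X=\R/\Z$ through $\chi$. Every finite-index subgroup acts ergodically.

Balls in the word metric form a tree-like sequence $(\tau_n)$. Theorem~\ref{thm:TZ}, applied to characters, shows that $\chi(g)$ equidistributes on them with respect to $\m_u$. Hence for continuous $f$,
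\[
A_{\tau_n}f(x)\to\frac{\int3^{-\|t\|}f(x-t)\,dt}{\int3^{-\|t\|}\,dt}.
\]
For $f(x)=\cos2\pi x$, this is a positive multiple of $f$. So in Theorem~\ref{thm:main}(c), $\cA$ cannot be replaced by $\cI_N$ for any $N$ of finite index.
\end{example}

\begin{example}[No contracting element]
In the standard Cayley graph of $\Z^2$ we have $h=0$, and the rectangles $[-m,m]\times[-n,n]$ are tree-like as $\min(m,n)\to\infty$. It is classical that their averages can diverge in $L^1$. Take independent identically distributed $\xi_g\ge0$, $g\in\Z^2$, that are integrable but not in $L\log L$. For all $j$ and $t>0$, the series $\sum_{m,n\ge j}\mathbb{P}(\xi_{(m,n)}>tmn)$ diverges. By Borel--Cantelli, almost surely the averages are unbounded along some tree-like sequence of rectangles, although this Bernoulli action is mixing. So Theorem~\ref{thm:main} does not extend to all finitely generated groups.
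\end{example}

\end{document}
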